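\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmbis}{Theorem 3 bis}
\newtheorem*{thmter}{Theorem 3 ter}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bp}{{\bf p}}

\begin{document}

\begin{center}
{\bf\large Convergence of generalized power series solutions\\
of functional equations: a proof by a weighted norm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short self-contained proof of the theorems of Gontsov and Goryuchkina on the
convergence of series with complex power exponents that formally satisfy an analytic
differential, $q$-difference or Mahler equation. All three theorems follow from one
inequality for partial sums. The small divisors of the $q$-difference case are absorbed
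by an explicit weight in the norm. The same proof works under a condition of Bruno type.
\end{abstract}

\section{Introduction}

A formal solution of a functional equation is computed term by term, and the computation
does not show whether the resulting series represents a function. We consider this
question for the equation
\begin{equation}\label{eq}
F(x,y,\Delta y,\ldots,\Delta^ny)=0,
\end{equation}
where $F(x,y_0,\ldots,y_n)$ is holomorphic near $0\in\mathbb C^{n+2}$ and $\Delta$ is the
differential, $q$-difference or Mahler operator:
$$
\delta x^\rho=\rho\,x^\rho,\qquad \sigma x^\rho=q^\rho x^\rho,\qquad
\mu x^\rho=x^{\ell\rho}.
$$
Here $q\ne0,1$, a value of $\ln q$ is fixed, and $\ell\geqslant2$ is an integer. The
solutions in question are {\it generalized power series}
\begin{equation}\label{ser}
\varphi=\sum_{k=1}^{\infty}c_kx^{\lambda_k},\qquad \lambda_k\in\mathbb C,\quad
0<\re\lambda_1\leqslant\re\lambda_2\leqslant\ldots\to+\infty .
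\end{equation}
Finite sums need no discussion, so we take the $\lambda_k$ distinct and all $c_k\ne0$.
We say that $\varphi$ {\it converges} if it converges absolutely and uniformly in every
sector with vertex $0$, opening less than $2\pi$ and sufficiently small radius.

For Taylor series, conditions of convergence are due to B.\,Malgrange \cite{Ma} in the
differential case, to C.\,Zhang \cite{Zh} and L.\,Di Vizio \cite{DV} in the $q$-difference
case ($|q|\ne1$ and $|q|=1$, respectively), and to J.-P.\,B\'ezivin \cite{Bez} in the
Mahler case. Series \eqref{ser} were treated for polynomial $F$ in \cite{GG0},
\cite{GGL1}, \cite{GGL2}. For analytic $F$ and all three operators, R.\,Gontsov and
I.\,Goryuchkina obtained the conditions in \cite[Theorems 5, 6, 6\,bis, 7]{GG}.
They convert $\varphi$ into a Taylor series in several variables. Then, for each operator
in turn, they compare the recurrence for its coefficients with that of a majorant
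implicit function. The hardest case is $\Delta=\sigma$, where small divisors appear.
It is settled by the method of C.\,L.\,Siegel \cite{Si}, which takes an induction along
chains of multi-indices, a second induction over their decompositions, and Siegel's
inequality for products of integers.

Below all this is replaced by two short lemmas. Lemma 2 bounds the partial sums of the
series in a weighted $\ell^1$-norm. For $\delta$ and $\mu$ the weight equals $1$, and the
argument is the classical majorization of truncated series (see, e.g., \cite{Ber}).
Lemma 3 supplies the weight for $\sigma$, and it draws on three known ideas. The
observation that very small divisors lie far apart is Siegel's. Treating each scale
separately, as well as the case distinction in the proof, comes from the counting lemma
of A.\,D.\,Bruno \cite{Br} (see also \cite{Po}). Adding up the scales into one function of
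linear growth is the idea of A.\,M.\,Davie's lemma \cite{Da} (see also \cite{CM}). What we
add is to define the weight through the {\it least cost of a decomposition} of an
exponent. Subadditivity is then automatic on any semigroup, and no induction over
products of divisors is needed.
\medskip

{\bf The main results} of \cite{GG} are stated and proved in \S\S3, 4, 5, and their common
part is in \S2. Lemma 1 and Theorem 1 correspond to Lemmas 2--5 and Theorem 4 of \cite{GG}.
We reprove them along the same lines, except that an open cone argument replaces the
inductive lemma of A.\,A.\,Vladimirov used there. None of the cited results is used in
the proofs.

\section{Generalized power series as formal solutions}

When series of the form \eqref{ser} are substituted into a Taylor series, only finitely
many terms have exponents with real part below a given bound. So $F(x,\Phi)$, where
$\Phi=(\varphi,\Delta\varphi,\ldots,\Delta^n\varphi)$, is well defined. The symbol
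$o(x^\nu)$ stands for a series whose exponents all have real part greater than $\re\nu$.
Throughout the paper we assume that
\begin{equation}\label{hyp}
F(x,\Phi)=0,\qquad F'_{y_j}(x,\Phi)=A_jx^\nu+o(x^\nu),\qquad
L(z):=\sum_{j=0}^nA_jz^j\not\equiv0 .
\end{equation}
For $\Delta=\delta,\sigma$ the middle relation is required for $j=0,\ldots,n$, with a
common $\nu$. For $\Delta=\mu$ it is required for $j=0$ only, and we put
$A_1=\ldots=A_n=0$.

For $f=\sum f_\rho x^\rho$ and $r>0$ let $\|f\|_r=\sum|f_\rho|\,r^{\re\rho}$. Clearly
$\|fg\|_r\leqslant\|f\|_r\|g\|_r$.

\subsection{Reduction of the equation}

Fix $N$ with $\re\nu<\re\lambda_N<\re\lambda_{N+1}$. Put $\lambda=\lambda_N$,
$\varphi_N=\sum_{k\leqslant N}c_kx^{\lambda_k}$, and $\alpha_k=\lambda_k-\lambda$ for
$k>N$. Then $\Delta^j\varphi=\Delta^j\varphi_N+x^{\kappa_j}\psi_j$, with the following
notation:
$$
\begin{array}{llll}
\Delta=\delta:\quad & z_k=\lambda_k,\quad & \kappa_j=\lambda,\quad &
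  \psi_j=\sum_{k>N}z_k^jc_kx^{\alpha_k};\\[3pt]
\Delta=\sigma: & z_k=q^{\lambda_k}, & \kappa_j=\lambda, &
  \psi_j=\sum_{k>N}z_k^jc_kx^{\alpha_k};\\[3pt]
\Delta=\mu: & z_k=1, & \kappa_j=\ell^j\lambda, &
  \psi_j=\sum_{k>N}c_kx^{\ell^j\alpha_k}.
\end{array}
$$

\begin{lemma}
One has
\begin{equation}\label{red}
\sum_{k>N}L(z_k)\,c_kx^{\alpha_k}=
\sum_{\bp\in\mathbb Z_+^{n+1}}a_\bp(x)\,\psi_0^{p_0}\ldots\psi_n^{p_n},
\end{equation}
where all exponents of the series $a_\bp$ have positive real parts, and
$\sum_\bp\|a_\bp\|_r\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Define the $a_\bp$ by the expansion
\begin{equation}\label{def}
x^{-\lambda-\nu}F(x,\varphi_N+x^{\kappa_0}u_0,\ldots,\Delta^n\varphi_N+x^{\kappa_n}u_n)
=\sum_{j=0}^nA_ju_j-\sum_\bp a_\bp(x)\,u_0^{p_0}\ldots u_n^{p_n}.
\end{equation}
The substitution $u_j=\psi_j$ gives \eqref{red}.

If $|\bp|=p_0+\ldots+p_n\geqslant2$, the exponents of $a_\bp$ have real parts at least
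$\re(\lambda-\nu)>0$. For $\Delta=\mu$ the same holds for the coefficients of
$u_1,\ldots,u_n$. The other linear coefficients are
$A_j-x^{-\nu}F'_{y_j}(x,\varphi_N,\ldots,\Delta^n\varphi_N)$. They are $o(1)$ by
\eqref{hyp}, because replacing $\varphi$ by $\varphi_N$ changes $F'_{y_j}$ by
$o(x^\lambda)$. Now \eqref{red} shows that $a_{\bf0}=o(1)$ too.

The norms of $x$, $\Delta^j\varphi_N$ and $x^{\kappa_j}$ tend to $0$ with $r$, and the
Taylor series of $F$ converges absolutely near $0$. Hence $\sum_\bp\|a_\bp\|_r$ is finite
for small $r$. It contains only positive powers of $r$, so it tends to $0$ by dominated
convergence.
\end{proof}

\subsection{The set of power exponents}

Let $\Gamma_0$ be the additive semigroup generated by the $\alpha_k$ and the exponents of
all the $a_\bp$. Its elements have positive real parts.

\begin{theorem}[{\cite[Theorem 4]{GG}}]
The semigroup $\Gamma_0$ and all the $\lambda_k$ lie in a semigroup $\Gamma$ with finitely
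many generators $\rho_1,\ldots,\rho_\tau$, which are linearly independent over $\mathbb Z$
and have positive real parts.
\end{theorem}

\begin{proof}
We first collect finitely many generators with positive real parts, starting with
$1,\lambda_1,\ldots,\lambda_N$. By \eqref{def}, an exponent of $a_\bp$ has the form
$\beta-\lambda-\nu$, where $\beta$ is a sum of these numbers. Deleting summands of $\beta$
one at a time, we reach a number of the same form with real part in
$(0,\max(1,\re\lambda)]$. There are finitely many such numbers, and we add them all.

Next we generate the $\alpha_k$ with $L(z_k)=0$. For $\delta$ and $\mu$ there are finitely
many of them. For $\sigma$ they lie in finitely many progressions $\alpha+\mathbb Z d$,
where $d=\pm2\pi{\rm i}/\ln q$ and $\re d\geqslant0$. If $\re d=0$, there are again
finitely many of them. If $\re d>0$, we add $d$ and, from each progression, the first term
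with positive real part.

If $L(z_k)\ne0$, then by \eqref{red} the number $\alpha_k$ is the sum of an exponent of
some $a_\bp$ and of earlier $\alpha$'s. By induction, all the $\alpha_k$ are generated,
and hence so are all the $\lambda_k$.

To obtain independence, identify the $\mathbb Q$-span of the generators with
$\mathbb Q^\tau$ and extend $\re$ to a linear form on $\mathbb R^\tau$. Write it as a sum
of $\tau$ linearly independent forms so close to $\frac1\tau\re$ that they are positive at
every generator. In the dual basis $\rho_1,\ldots,\rho_\tau$ the generators have positive
coordinates, and $\re\rho_i>0$. These conditions are open, so we may move the $\rho_i$
into $\mathbb Q^\tau$. The coordinates become rational, and dividing the $\rho_i$ by a
common denominator makes them integers.
\end{proof}

\subsection{A lemma on convergence}

Call a function $E:\Gamma_0\to[1,\infty)$ {\it admissible} if there are a {\it weight}
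$w:\Gamma_0\to[1,\infty)$ and a constant $B\geqslant1$ such that, for all
$\rho,\rho'\in\Gamma_0$,
\begin{equation}\label{adm}
E(\rho)\,w(\rho)\leqslant B^{\re\rho},\qquad
E(\rho+\rho')\,w(\rho+\rho')\leqslant w(\rho)\,w(\rho').
\end{equation}
The function $E\equiv1$ is admissible, with $w\equiv1$. A product of admissible functions
is admissible, with the product of their weights. Put $s_k=\max(1,|z_k|)^n$.

\begin{lemma}
Let $E$ be admissible, with $E\equiv w\equiv1$ if $\Delta=\mu$. Suppose that for some $C$
and $k_0\geqslant N$
\begin{equation}\label{crit}
s_k\leqslant C\,|L(z_k)|\,E(\alpha_k)\qquad\text{for all }k>k_0 .
\end{equation}
Then $\varphi$ converges.
\end{lemma}

\begin{proof}
Since $E\geqslant1$, it follows from \eqref{adm} that for $p\geqslant0$ and
$\beta,\beta_1,\ldots,\beta_p\in\Gamma_0$
\begin{equation}\label{prod}
(Ew)(\beta+\beta_1+\ldots+\beta_p)\leqslant B^{\re\beta}\,w(\beta_1)\ldots w(\beta_p).
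\end{equation}
For $0<r\leqslant1$ consider the partial sums
$$
S_m=\sum_{N<k\leqslant m}s_k|c_k|\,w(\alpha_k)\,r^{\re\alpha_k},\qquad m\geqslant k_0 .
$$
Truncate each $\psi_j$ after the term with $k=m$. The truncation has weighted norm
$\sum|f_\rho|\,w(\rho)\,r^{\re\rho}$ at most $S_m$. For $k\leqslant m+1$, the coefficient
of $x^{\alpha_k}$ on the right of \eqref{red} does not change, because the exponents of
the $a_\bp$ have positive real parts. Multiply the modulus of this coefficient by
$(Ew)(\alpha_k)\,r^{\re\alpha_k}$ and sum over $k_0<k\leqslant m+1$. By \eqref{crit} and
\eqref{prod},
$$
S_{m+1}\leqslant S_{k_0}+C\sum_\bp\|a_\bp\|_{Br}\,S_m^{|\bp|}.
$$
By Lemma 1 we can fix $r$ so small that $S_{k_0}+C\sum_\bp\|a_\bp\|_{Br}\leqslant1$. Then
$S_m\leqslant1$ for all $m$ by induction, so $\sum_{k>N}|c_k|\,r^{\re\alpha_k}\leqslant1$.

By Theorem 1, $|\im\alpha_k|\leqslant K\re\alpha_k$ for some $K$. Hence
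$|x^{\alpha_k}|\leqslant r^{\re\alpha_k}$ whenever $|x|\,e^{K|\arg x|}\leqslant r$, and
$\varphi=\varphi_N+x^\lambda\sum_{k>N}c_kx^{\alpha_k}$ converges.
\end{proof}

\section{A condition of convergence in the differential case}

\begin{theorem}[{\cite[Theorem 5]{GG}}]
Let \eqref{hyp} hold with $\Delta=\delta$ and $A_n\ne0$. Then $\varphi$ converges.
\end{theorem}

\begin{proof}
Here $z_k=\lambda_k\to\infty$, so $|L(z_k)|/s_k\to|A_n|>0$. Apply Lemma 2 with $E\equiv1$.
\end{proof}

\section{A condition of convergence in the $q$-difference case}

Let \eqref{hyp} hold with $\Delta=\sigma$. Let $\Gamma$ be any semigroup that contains all
the $\lambda_k$ and whose generators $\rho_1,\ldots,\rho_\tau$ are linearly independent
over $\mathbb Z$ and have positive real parts. Theorem 1 provides one. For $a\ne0$ put
$$
d_a(\rho)=\min_{m\in\mathbb Z}|\rho\ln q-\ln a-2\pi m{\rm i}|.
$$

\begin{theorem}[{\cite[Theorem 6]{GG}}]
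Let $A_0A_n\ne0$. Suppose there are $c,\gamma>0$ such that every root $a$ of $(z-1)L(z)$
satisfies
\begin{equation}\label{dio}
d_a(m_1\rho_1+\ldots+m_\tau\rho_\tau)>c\,(m_1+\ldots+m_\tau)^{-\gamma},\qquad
(m_1,\ldots,m_\tau)\in\mathbb Z_+^\tau\setminus\{0\}.
\end{equation}
Then $\varphi$ converges.
\end{theorem}

\begin{proof}
{\sl 1. What is needed from the diophantine condition.} A difference
$\alpha_k-\alpha_{k'}$ that lies in $\Gamma_0$ also lies in $\Gamma$. This is obvious when
$\Gamma\supset\Gamma_0$, as in Theorem 1 and in \cite{GG}. For any other $\Gamma$ it is
checked in \S4.2. Further, $m_1+\ldots+m_\tau\leqslant\re\rho/\min_i\re\rho_i$ for
$\rho=\sum m_i\rho_i\in\Gamma$. Put $\omega_t=\eta\,t^{-\gamma}$ with $\eta\in(0,1]$ small
enough. Then \eqref{dio} gives, for $t=1,2,\ldots$ and every nonzero root $a$ of $L$,
\begin{align}
d_a(\lambda_k)&\geqslant\omega_t &&\text{if }k>k_0,\ \re\alpha_k\leqslant t,\label{c1}\\
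d_1(\alpha_k-\alpha_{k'})&\geqslant2\omega_t &&\text{if }\alpha_k-\alpha_{k'}\in\Gamma_0,\
\re(\alpha_k-\alpha_{k'})\leqslant t,\label{c2}
\end{align}
where $k_0=N$. The numbers $b_t=\ln(\omega_t/\omega_{t+1})$ do not exceed $\gamma/t$, so
\begin{equation}\label{c3}
b_t\geqslant0,\qquad\sum_{t\geqslant1}b_t/t<\infty .
\end{equation}

{\sl 2. Small divisors are sparse.} Call a set $R\subset\Gamma_0$ {\it $t$-sparse} if each
of its elements has real part greater than $t$, and so does each difference of two of its
elements that lies in $\Gamma_0$. For a nonzero root $a$ of $L$ the set
$$
R_t=\{\alpha_k:\ k>k_0,\ d_a(\lambda_k)<\omega_t\}
$$
is $t$-sparse. This follows from \eqref{c1}, \eqref{c2} and the triangle inequality
$d_1(\alpha_k-\alpha_{k'})\leqslant d_a(\lambda_k)+d_a(\lambda_{k'})$. The next lemma is
proved in \S4.1.

\begin{lemma}
For $t=1,2,\ldots$ let $\chi_t$ be the indicator function of a $t$-sparse set $R_t$, and
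let the $b_t$ satisfy \eqref{c3}. Then the function $\exp\sum_tb_t\chi_t$ is admissible.
\end{lemma}

Denote this function by $E_a$. For $k>k_0$ let $T$ be the least index with
$\alpha_k\notin R_T$. Our sets $R_t$ decrease, so
$E_a(\alpha_k)=e^{b_1+\ldots+b_{T-1}}=\omega_1/\omega_T$. Therefore
$$
\min(1,d_a(\lambda_k))\geqslant\omega_T=\omega_1/E_a(\alpha_k).
$$

{\sl 3. Convergence.} There is $C_a>0$ such that for all $\rho\in\mathbb C$
$$
\frac{|q^\rho-a|}{\max(1,|q^\rho|)}\geqslant C_a\min(1,d_a(\rho)).
$$
Indeed, $|q^\rho-a|\sim|a|\,d_a(\rho)$ as $q^\rho\to a$, and the left side is bounded away
from zero when $q^\rho$ stays outside a neighbourhood of $a$. Since $A_0A_n\ne0$, we have
$L(z)=A_n\prod(z-a)$, with $n$ factors and all $a\ne0$. Hence
\begin{equation}\label{fin}
\frac{|L(z_k)|}{s_k}\geqslant\frac{\rm const}{\prod E_a(\alpha_k)},\qquad k>k_0,
\end{equation}
with a positive constant. Apply Lemma 2 with $E=\prod E_a$.
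\end{proof}

\subsection{The proof of Lemma 3}

Fix $t$. Let an element $\rho\in\Gamma_0$ cost $1$ if $\rho\in R_t$, and $2\re\rho/t$
otherwise. Let $h_t(\rho)\geqslant0$ be the infimum of the total cost over all
decompositions of $\rho$ into a sum of one or more elements of $\Gamma_0$. We claim that
\begin{equation}\label{h}
h_t(\rho)+\chi_t(\rho)\leqslant\frac{2\re\rho}t,\qquad
h_t(\rho+\rho')+\chi_t(\rho+\rho')\leqslant h_t(\rho)+h_t(\rho').
\end{equation}
Where $\chi_t$ vanishes, the first inequality comes from the one-term decomposition, and
the second from joining decompositions of $\rho$ and $\rho'$.

On $R_t$ we have $h_t+\chi_t\leqslant2$. This gives the first inequality, since
$\re\rho>t$ there. For the second it suffices to see that every decomposition of an
element of $R_t$ into two or more terms costs at least $2$. This is clear if two of the
terms lie in $R_t$. Otherwise the terms outside $R_t$ add up either to an element of $R_t$
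or to a difference of two such elements. By sparseness their sum has real part greater
than $t$, so they cost more than $2$.

Multiply \eqref{h} by $b_t$, sum over $t$ and exponentiate. The result is \eqref{adm} with
$$
w=\exp\sum_tb_th_t,\qquad B=\exp\sum_t2b_t/t .\eqno\Box
$$

\subsection{The choice of the semigroup $\Gamma$}

Here we complete step 1 for a semigroup $\Gamma$ that need not contain $\Gamma_0$.

\begin{lemma}
If $\lambda_k$ is the first exponent of $\varphi$ outside $\mathbb Q$, then
$L(q^{\lambda_k})=0$.
\end{lemma}

\begin{proof}
On the $\mathbb Q$-span of $1,\lambda_1,\lambda_2,\ldots$ take a $\mathbb Q$-linear form
$\theta$ with $\theta(1)=0$ and $\theta(\lambda_k)=1$. The termwise operator
$Dx^\rho=\theta(\rho)x^\rho$ is a derivation that commutes with $\sigma$ and annihilates
$x$. Applying it to $F(x,\Phi)=0$, we get $\sum_jF'_{y_j}(x,\Phi)\,\sigma^jD\varphi=0$. The
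series $D\varphi$ starts with $c_kx^{\lambda_k}$, so the coefficient of
$x^{\nu+\lambda_k}$ in this sum is $L(q^{\lambda_k})\,c_k$.
\end{proof}

By \eqref{dio}, no $q^{\lambda_k}$ is a root of $L$, so all the $\lambda_k$ are rational.
A difference $\alpha_k-\alpha_{k'}=\lambda_k-\lambda_{k'}$ lying in $\Gamma_0$ is then a
positive rational multiple of $\lambda_1\in\Gamma$. Its coordinates in the basis
$\rho_1,\ldots,\rho_\tau$ are therefore nonnegative. They are also integers, so the
difference lies in $\Gamma$, as required.

\subsection{Weakening the conditions of Theorem 3}

\begin{thmbis}[{\cite[Theorem 6\,bis]{GG}}]
The series $\varphi$ converges in each of the following cases:

{\rm a)} $A_0\ne0$ and all $|q^{\rho_i}|<1$;

{\rm b)} $A_n\ne0$ and all $|q^{\rho_i}|>1$;

{\rm c)} all $|q^{\rho_i}|=1$, and \eqref{dio} holds for the roots of $(z-1)L(z)$ with
$|a|=1$;

{\rm d)} $A_0\ne0$, all $|q^{\rho_i}|\leqslant1$, and \eqref{dio} holds for the roots of
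$(z-1)L(z)$ with $|a|\leqslant1$;

{\rm e)} $A_n\ne0$, all $|q^{\rho_i}|\geqslant1$, and \eqref{dio} holds for the roots of
$(z-1)L(z)$ with $|a|\geqslant1$.
\end{thmbis}

\begin{proof}
In a) we have $z_k\to0$, and in b) $z_k\to\infty$. So $|L(z_k)|/s_k$ tends to $|A_0|$ or
$|A_n|$, respectively, and Lemma 2 applies with $E\equiv1$.

In c), d), e), a nonzero root not covered by the hypothesis satisfies
$d_a\geqslant\bigl|\ln|a|\bigr|>0$ on $\Gamma$. Thus \eqref{dio} holds for all nonzero
roots, and steps 1 and 2 are unchanged. In step 3 write $L(z)=Az^v\prod(z-a)$, with $g$
factors $z-a$, $a\ne0$. The right side of \eqref{fin} acquires the factor
$|z_k|^v\max(1,|z_k|)^{g-n}$. This factor equals $1$: in c) $|z_k|=1$; in d) $v=0$ and
$|z_k|\leqslant1$; in e) $v+g=n$ and $|z_k|\geqslant1$.
\end{proof}

Lemma 4 shows that \eqref{dio}, imposed on the whole of $\Gamma$, can hold only when the
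exponents of $\varphi$ are rational. To reach other series one has to exempt the first few
exponents, as the shifted condition of \cite{GGL2} does. Steps 2 and 3 make no use of
rationality. They allow this exemption, and also a weaker arithmetic condition of Bruno
type.

\begin{thmter}
Let $A_0A_n\ne0$. Suppose that \eqref{c1} and \eqref{c2} hold for some $k_0\geqslant N$
and some sequence $1\geqslant\omega_1\geqslant\omega_2\geqslant\ldots>0$ with
$\sum_tt^{-2}\ln(1/\omega_t)<\infty$. Then $\varphi$ converges.
\end{thmter}

\begin{proof}
Steps 2 and 3 rely only on \eqref{c1}--\eqref{c3}, and \eqref{c3} holds because
$$
\sum_{t\geqslant1}\frac{b_t}t=\sum_{t\geqslant1}b_t\sum_{m\geqslant t}\frac1{m(m+1)}
=\sum_{m\geqslant1}\frac{\ln(\omega_1/\omega_{m+1})}{m(m+1)}
$$
and the last series converges.
\end{proof}

\subsection{An example}

Let $\ln q=2\pi{\rm i}/\sqrt3$ and $a=q^{\sqrt2}$. The equation $\sigma y=ay+y^2+x$ has
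formal solutions with exponents $m_1+m_2\sqrt2$, $m_i\in\mathbb Z_+$, in which the
coefficient of $x^{\sqrt2}$ is arbitrary. Here $\nu=0$ and $L(z)=z-a$, so \eqref{dio} fails
at the exponent $\sqrt2$.

For integers $(m_1,m_2)\ne(0,0)$ and $m$, the algebraic integer $m_1+m_2\sqrt2-m\sqrt3$
has norm of modulus at least $1$. This gives
$d_1(m_1+m_2\sqrt2)\geqslant{\rm const}\,(|m_1|+|m_2|)^{-3}$. By Theorem 1,
$|m_1|+|m_2|=O(\re\rho)$ for $\rho=m_1+m_2\sqrt2\in\Gamma_0$. Since
$d_a(\lambda_k)=d_1(\lambda_k-\sqrt2)$, Theorem 3\,ter applies with
$\omega_t=\eta\,t^{-3}$, and all these solutions converge.

\section{A condition of convergence in the Mahler case}

\begin{theorem}[{\cite[Theorem 7]{GG}}]
Let $\varphi$ satisfy \eqref{eq} with $\Delta=\mu$, and let
$F'_{y_0}(x,\Phi)=A_0x^\nu+o(x^\nu)$ with $A_0\ne0$. Then $\varphi$ converges.
\end{theorem}

\begin{proof}
Here $L\equiv A_0$ and $s_k=1$. Apply Lemma 2 with $E\equiv1$.
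\end{proof}

\end{document}
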